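\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Bj}{\mathbf{j}}
\newcommand{\Bk}{\mathbf{k}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\Rr}{\mathring{R}}
\newcommand{\tM}{\tilde{\mathfrak{M}}}
\newcommand{\tPhi}{\tilde{\Phi}}
\newcommand{\PL}{\Phi_{\mathsf{L}}}
\newcommand{\Rot}{\mathbb{M}}
\newcommand{\cupt}{\mathsf{cup}}
\newcommand{\capt}{\mathsf{cap}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\RHom}{RHom}
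\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{center}
{\large\bf Coherent sheaves on Coulomb branches and traces on category $\mathcal O$:\\ annular link homology in types ADE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
{\small
\begin{quote}
\noindent{\em Abstract.}
Consider a link in a thickened annulus, labeled by minuscule representations of a Lie algebra $\fg$ of type ADE. Webster attached to it an Ext group of coherent sheaves on a resolved Coulomb branch. We prove his conjecture that this group is the Hochschild homology of a tangle bimodule over a tensor product algebra, and that in type A it is the annular Khovanov--Rozansky homology of Queffelec and Rose.

We go on to show that in every type this homology is a representation of $\fg$, and that it is the first page of a spectral sequence converging to the homology of the same link in $S^3$. The spectral sequence rests on a Calabi--Yau duality between opposite categories $\mathcal O$, which we derive from Serre duality on the Coulomb branch.
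\end{quote}
}

\section{Introduction}

Let $\fg$ be a simple Lie algebra of type ADE. Let $\Bj=(j_1,\dots,j_\ell)$ be a list of minuscule vertices of its Dynkin diagram, and let $V_\Bj$ be the tensor product of the corresponding fundamental representations. The weight space $(V_\Bj)_\mu$ has two quite different categorifications.

The first is the category of modules over the finite dimensional {\bf tensor product algebra} $T^\Bj_\mu$ of \cite{Web17}, which is a category $\mathcal O$ for a quantized Coulomb branch \cite{KTWWY}. A planar tangle $A$ acts on these categories by a complex of bimodules $\PL(A)$. The second is the derived category of coherent sheaves on the resolved Coulomb branch $\tM$, proposed as a home for link homology by Aganagi\'c \cite{Aga}. Webster \cite{Web22} identified it with the derived category of a {\bf cylindrical KLRW algebra} $\Rr^\Bj_\mu$, and showed that annular tangles act on it.

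An annular link $K$ thus has two homologies. The action on coherent sheaves gives a bigraded vector space $\Phi(K)$. This has a further grading $\Phi(K)=\bigoplus_\mu\Phi(K)_\mu$ by weights of $\fg$, which records how strands wind around the cylinder. Alternatively, we can cut $K$ along a radial half-plane to obtain a planar tangle $K'\colon\Bj\to\Bj$, and take the Hochschild homology of $\PL(K')$. Webster conjectured that the two answers agree, and that in type A they agree with a third one defined by foams \cite[Conj.~7.12]{Web22}. Our first two theorems prove this conjecture.

\begin{itheorem}\label{thA}
Over any field, and for every weight $\mu$, there is an isomorphism of bigraded vector spaces
\[\Phi(K)_\mu\cong \HH\big(T^\Bj_\mu,\PL(K')\big).\]
\end{itheorem}

The two sides slice the link in perpendicular directions. The left side involves only zero weight spaces, and sees $\mu$ as a winding number. The right side uses a different algebra for each $\mu$. When $K'$ is an identity tangle, the theorem says that concentric essential circles evaluate to $V_\Bj$, in bidegree $(0,0)$. The case of one circle was singled out in \cite{Web22} as the main obstacle to the conjecture.

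\begin{itheorem}\label{thB}
Let $\fg=\mathfrak{sl}_n$ and work over $\C$. Then $\Phi(K)$ is isomorphic to the sutured annular Khovanov--Rozansky homology of \cite{QR}. The isomorphism matches weight spaces, and matches bigradings after the change of conventions described in Section~\ref{sec:typeA}.
\end{itheorem}

Two basic features of annular homology in type A extend to the other types.

\begin{itheorem}\label{thC}
Work over $\C$.
\begin{enumerate}
\item Each bigraded piece of $\Phi(K)$ is a representation of $\fg$, whose weight spaces are given by the winding grading.
\item There is a spectral sequence
\[\bigoplus_\mu\Phi(K)_\mu\sh{2\rho^\vee(\mu)}\ \Longrightarrow\ \PL(K),\]
whose differentials strictly lower $\rho^\vee(\mu)$. Here $\PL(K)$ is the homology from \cite{Web17} of $K$ as a link in $S^3$, and $\sh1$ raises the homological and internal degrees by one.
\end{enumerate}
\end{itheorem}

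Part (2) categorifies the formula for a Reshetikhin--Turaev invariant as a quantum trace. The shift $\sh{2\rho^\vee(\mu)}$, which plays the role of the pivotal element, comes from the dimension of a Coulomb branch. To explain this, recall that $T^\Bj_\mu$ is the quotient of a planar KLRW algebra $\tT^\Bj_\mu$ that kills diagrams with a black strand at the far left. Let $\check T^\Bj_\mu$ be the quotient that kills those with a black strand at the far right.

\begin{itheorem}\label{thD}
Work over $\C$, and let $v$ be the number of black strands in $\tT^\Bj_\mu$. For bounded complexes $M$ and $N$ of finite dimensional modules over $T^\Bj_\mu$ and $\check T^\Bj_\mu$ respectively, there is a natural isomorphism
\[\RHom_{\tT^\Bj_\mu}(M,N)^*\cong\RHom_{\tT^\Bj_\mu}(N,M)\sh{2v}.\]
\end{itheorem}

Our proof of Theorem \ref{thA} is uniform in the type and uses no foams. We cut the cylinder along two seams and apply a Mackey theorem for the affine symmetric group. Almost all of its terms vanish, and what remains is a trace twisted by an unknown bimodule. A second Mackey calculation shows that this bimodule is the one attached to a zigzag, so it is the identity.

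Annular homology for $\mathfrak{sl}_2$ is due to Asaeda, Przytycki and Sikora \cite{APS}. Its relation to Hochschild homology was conjectured by Auroux, Grigsby and Wehrli \cite{AGW}, and proven by Beliakova, Putyra and Wehrli \cite{BPW}. Our deduction of Theorem \ref{thB} from Theorem \ref{thA} follows the use of horizontal traces in \cite{BPW}, and the outline given for this step in \cite{Web22}. Annular tangles were made to act on coherent sheaves for $\mathfrak{sl}_2$ by Anno and Nandakumar \cite{AN}.

For the combinatorial theories in type A, the analogues of Theorem \ref{thC} are due to Roberts \cite{Rob}, Grigsby, Licata and Wehrli \cite{GLW}, and Queffelec and Rose \cite{QR}. The idea of obtaining such a spectral sequence from a semiorthogonal decomposition appears in the work of Mak and Smith on symplectic Khovanov homology \cite{MS}. Theorem \ref{thD} is in the spirit of the relation between shuffling functors and Serre functors proposed in \cite{BLPW}.

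We make no claim about naturality under link cobordisms. We also do not address the conjecture on wall-crossing for general quivers \cite[Conj.~6.23]{Web22}.

\section{Planar and cylindrical KLRW algebras}\label{sec:alg}

\subsection{The algebras}

Fix a field $\K$. All algebras and modules are graded, and all complexes are bounded below in homological degree. {\em Tensor products over algebras are always derived}, unless we say otherwise. We write $M^*$ for the graded linear dual.

Let $j\mapsto j^*$ be the involution of the Dynkin diagram given by $-w_0$. Bold letters $\Bj,\Bk$ denote lists of minuscule vertices. We put $\Bj^*=(j_\ell^*,\dots,j_1^*)$ and $|\Bj|=\sum_a\varpi_{j_a}$. A {\bf word} is a finite sequence of vertices, each colored red or black. Its {\bf weight} is the sum of $\varpi_j$ over the red letters, minus the sum of $\alpha_i$ over the black letters.

The algebra $\tT^\Bj_\mu$ is spanned by strand diagrams in a strip whose top and bottom are words of weight $\mu$ with red letters $\Bj$; see \cite[Def.~4.5]{Web17}. Red strands never cross. Black strands carry dots and obey the KLR relations. A bigon between a black and a red strand equals a dot if their labels agree, and the identity otherwise. Dots and black crossings slide past red strands, with a correction term when a crossing passes a red strand and all three labels agree. Drawing the same diagrams on a cylinder gives $\Rr^\Bj_\mu$ \cite[Def.~6.32]{Web22}. We write $e(w)$ for the idempotent of a word $w$, and drop indices when they are clear.

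We use the relations only through the following standard consequences; see \cite[\S4]{Web17} and \cite[Lem.~8.10]{Web22}.
\begin{enumerate}
\item[(B1)] For each bottom word and each permutation that crosses no two red strands, choose a diagram with the minimal number of crossings. These diagrams, multiplied by monomials in the dots, form a basis. On the cylinder, one uses affine permutations.
\item[(B2)] Any diagram is a combination of basis vectors whose permutations are obtained from it by smoothing some crossings. Dots and crossings slide past a strand, modulo diagrams in which the crossings involved are smoothed.
\item[(B3)] Reflection in a horizontal line is an anti-automorphism. It turns a left module $M$ into a right module $\dot M$, its {\bf transpose}. Reflection in a vertical line, with a sign for each crossing of equally labeled black strands, is an isomorphism onto the algebra for the reversed list. The sum of all dots is central.
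\end{enumerate}

\subsection{Induction, restriction and rotation}

Placing diagrams side by side gives a map $\tT^\Bj_\mu\otimes_\K\tT^\Bk_\nu\to\tT^{\Bj\Bk}_{\mu+\nu}$, which sends $1$ to an idempotent $e_{\mu,\nu}$. We obtain a functor $\Res_{\mu,\nu}N=e_{\mu,\nu}N$ and its left adjoint $\Ind$, and we write $M\circ N=\Ind(M\boxtimes N)$. By (B1), the bimodule $\tT e_{\mu,\nu}$ is projective over the smaller algebra, with summands indexed by shuffles. Thus $\Ind$ is exact.

The lists $\Bj$ and $\Bk$ may be empty, and $\tT^\emptyset_0=\K$. When necessary, we indicate the division of the red strands by writing $\Res^{\Bj|\Bk}$ and $\Ind^{\Bj|\Bk}$. The same notation makes sense for more than two factors.

Fix a vertical seam on the cylinder. Diagrams that avoid the seam give a map $\tT^\Bj\to\Rr^\Bj$. The {\bf winding degree} of a cylindrical diagram is the sum of the weights of strands at their leftward passages through the seam, minus the same sum over rightward passages. Local relations preserve this degree.

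\begin{definition}
The {\bf rotation bimodule} $\Rot^{\Bj|\Bk}$ is spanned by cylindrical diagrams in which the red strands $\Bk$ pass rightward through the seam once, and the red strands $\Bj$ avoid it. We regard it as a $\tT^{\Bk\Bj}$-$\tT^{\Bj\Bk}$-bimodule.
\end{definition}

As a vector space this is just $\Rr^{\Bj\Bk}$. When $\Bk$ is empty, it is $\Rr^\Bj$ as a bimodule.

\begin{lemma}\label{lem:mackey}\hfill
\begin{enumerate}
\item Let $\Bj\Bk=\Bj'\Bk'$. The bimodule defining $\Res^{\Bj'|\Bk'}\Ind^{\Bj|\Bk}$ has a finite filtration. Its subquotients are the functors that restrict along $w_{11}w_{12}\,|\,w_{21}w_{22}$ and then induce along $w_{11}w_{21}\,|\,w_{12}w_{22}$, keeping the red letters in order.
\item The bimodule $\Rot^{\Bj|\Bk}$ has an exhaustive increasing filtration. Its subquotients are sums of the functors that restrict along $\cdots w_{-1}w_0w_1\cdots$ and then induce along $\cdots w_1w_0w_{-1}\cdots$. Here $w_0$ contains the red letters $\Bj$, the segment $w_1$ contains the red letters $\Bk$, and all other segments are black. This functor occurs in winding degree $-\sum_r r\wt(w_r)$.
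\end{enumerate}
In both cases there is one term for each choice of weights of the segments. Each term carries an internal shift, which is zero if the rearrangement needs no crossings.
\end{lemma}

\begin{proof}
We adapt the proof of \cite[Prop.~2.18]{KL}, starting with (2). Suppose there are $N$ strands in all. Lifting a diagram to the universal cover gives an $N$-periodic bijection of $\Z$, and the lifts of the seam divide $\Z$ into blocks. The $S_N$-double coset of this bijection records how many strands of bottom block $0$ end in top block $r$, for each $r\in\Z$.

The shortest element $d$ of the double coset cuts the bottom word into consecutive segments $w_r$, and carries $w_r$ to block $r$ without reordering it. Its top word is therefore $\cdots w_1w_0w_{-1}\cdots$. Every element of the double coset is uniquely $a\,d\,b$, where $b\in S_N$ and $a$ is a shuffle of the segments, and the lengths add. Since no pair of strands crosses twice in this product, it has no red crossings exactly when none of its factors does.

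Let $F_s$ be the span of the basis vectors in double cosets with $\ell(d)\le s$. By (B2), this is a sub-bimodule. Also by (B2), dots and crossings inside a segment slide through a diagram for $d$ modulo $F_{\ell(d)-1}$. Thus stacking diagrams on both sides of $d$ defines a bimodule map from the sum of the stated terms with $\ell(d)=s$ to $F_s/F_{s-1}$. By (B1) and the factorization $a\,d\,b$, it takes a basis to a basis. The formula for the winding degree is immediate.

For (1), apply the same argument to the double cosets of two maximal parabolic subgroups of $S_N$.
\end{proof}

\subsection{Steady modules}

\begin{definition}
A complex of $\tT$-modules is {\bf left steady} if $e(w)$ kills its homology whenever $w$ begins with a black letter. It is {\bf right steady} if the same holds whenever $w$ ends with a black letter, and {\bf steady} if it is both.
\end{definition}

The left steady modules are the modules over $T$, and the right steady ones are the modules over $\check T$. By (B3), each statement below has a mirror image. We need two results from \cite[\S\S4--5]{Web17}.
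\begin{enumerate}
\item[(W1)] The algebra $T^\Bj_\mu$ is finite dimensional and quasi-hereditary, with Grothendieck group $(V_\Bj)_\mu$. Its standard modules have the form $M_1\circ\cdots\circ M_\ell$, where $M_a$ is a simple $T^{(j_a)}$-module.
\item[(W2)] The Kac--Moody 2-category of $\fg$ acts on $T^\Bj$-modules, by bimodules that are projective on both sides. The functor $F_i$ is given by $Te_i$, where $e_i$ is the sum of the idempotents of words ending in the black letter $i$.
\end{enumerate}
Let $X_i=\K[x]$ be the algebra of a single black strand with label $i$.

\begin{lemma}\label{lem:steady}
We have $T\otimes_{\tT}T\cong T$. Hence $M\to T\otimes_{\tT}M$ is an isomorphism for every left steady complex $M$, and the derived category of $T$ embeds fully faithfully in that of $\tT$. Every finite dimensional $T$-module is perfect over $\tT$.
\end{lemma}

\begin{proof}
Call a finite dimensional $T$-module $M$ {\em good} if it is perfect over $\tT$ and $T\otimes_{\tT}M\cong M$. Since $T$ has finite global dimension, it suffices to show that each $Te(w)$ is good. We induct on the length of $w$.

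Let $M=Te(w)$ be good, and append one letter to $w$. Let $Y$ be the algebra of that letter, and let $e$ be the sum of the idempotents of words ending in it. Then
\begin{equation}\label{eq:append}
T\otimes_{\tT}(M\circ Y)\cong Te\otimes_{\tT}M\cong Te\otimes_T(T\otimes_{\tT}M)\cong Te\otimes_TM.
\end{equation}
As $M$ is projective over $T$, this is the projective $T$-module of the longer word, placed in degree zero. The module $M\circ Y$ is perfect, since induction is exact and preserves projectives. If the new letter is red, then $M\circ Y$ is already left steady, and we are done.

Suppose that it is the black letter $i$. We claim that, up to an internal shift, there is an exact sequence
\begin{equation}\label{eq:KK}
0\to X_i\circ M\to M\circ X_i\to F_iM\to0.
\end{equation}
This is a version of the sequence of Kang and Kashiwara \cite{KK}. By Lemma \ref{lem:mackey}(1), the part of $M\circ X_i$ lying over words that begin with a black letter is $X_i\boxtimes M$. Adjunction gives the first map, and shows that its cokernel is the largest left steady quotient, namely $F_iM$. Both induced modules are free of the same finite rank over the polynomial ring on the sum of the dots. The cokernel is finite dimensional, so the map is injective.

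Finally, $X_i\circ M$ is perfect, and $T\otimes_{\tT}(X_i\circ M)=0$ because the relevant idempotent vanishes in $T$. So \eqref{eq:append} and \eqref{eq:KK} show that $F_iM$ is good.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $M$ be a bounded complex of finite dimensional $T^\Bj$-modules. Let $N$ be induced from a complex over $\tT^\Bj\otimes_\K\tT^\emptyset_{-\beta}$, with $\beta\neq0$. Then $\RHom_{\tT}(M,N)=0$.
\end{lemma}

\begin{proof}
The complex $N$ has a resolution by sums of modules $P\circ X_i$, with $P$ projective. Since $M$ is perfect, we may assume that $N=P\circ X_i$. Let $e$ be the sum of the idempotents of words beginning with the black letter $i$. As in \cite[Th.~2.2]{LV}, we show that up to a shift
\begin{equation}\label{eq:coind}
P\circ X_i\cong\Hom_{X_i\otimes_\K\tT}(e\tT,\,X_i\boxtimes P).
\end{equation}
This suffices, because $e\tT$ is projective over $X_i\otimes_\K\tT$ and $eM=0$.

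Suppose that the words of $P$ have length $s$. Then $P\circ X_i=\bigoplus_{a=0}^s\psi_a(P\boxtimes X_i)$, where $\psi_a$ moves the last strand $a$ places to the left. The module $e\tT$ is free on elements $\psi'_0,\dots,\psi'_s$, where $\psi'_b$ moves a strand labeled $i$ from position $b+1$ to the first position. Projection onto the summand $a=s$ is a module map $\pi\colon e(P\circ X_i)\to X_i\boxtimes P$; it is the top quotient in Lemma \ref{lem:mackey}(1). By adjunction, $\pi$ defines a map from the left side of \eqref{eq:coind} to the right. We have $\pi(\psi'_b\psi_am)=0$ if $a+b<s$, and $\pi(\psi'_b\psi_am)=m$ if $a+b=s$. So this map is triangular with invertible diagonal.
\end{proof}

The next lemma is a derived form of the stratification in \cite[\S5]{Web17}.

\begin{lemma}\label{lem:filt}
Let $\Bk\ne\emptyset$ and let $N$ be a complex of $\tT^{\Bj\Bk}_0$-modules. Put
\[\gr_\mu N=T^\Bk\otimes_{\tT^\Bk}\Res_{\mu,-\mu}N.\]
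Then $N$ has a finite increasing filtration in the derived category, whose $r$th subquotient is $\bigoplus_{\rho^\vee(\mu)=r}\Ind(\gr_\mu N)$.
\end{lemma}

\begin{proof}
Let $X$ be a complex over $\tT^\Bj_\mu\otimes_\K\tT^\Bk_{-\mu}$ that is left steady in the second factor. Apply Lemma \ref{lem:mackey}(1) to $\Res_{\nu,-\nu}\Ind X$. The segments $w_{12}$ and $w_{21}$ are black, and steadiness kills all terms with $w_{21}\neq\emptyset$. So the result vanishes unless $\nu\ge\mu$, and it is $X$ if $\nu=\mu$. If $\nu>\mu$, the second factor is induced along $w_{12}w_{22}$ with $w_{12}\ne\emptyset$, so tensoring with $T^\Bk$ kills it. Thus $\gr_\nu\Ind X$ is $X$ for $\nu=\mu$, and zero otherwise.

Now let $r$ be the least value of $\rho^\vee(\mu)$ for which $\Res_{\mu,-\mu}N\ne0$. By minimality, these restrictions are left steady in the second factor. By the previous paragraph, the counit
\[\bigoplus_{\rho^\vee(\mu)=r}\Ind\Res_{\mu,-\mu}N\to N\]
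becomes an isomorphism under $\Res_{\nu,-\nu}$ whenever $\rho^\vee(\nu)\le r$. Its cone has the same $\gr_\nu$ as $N$ for $\rho^\vee(\nu)>r$. Only finitely many weights occur, so we finish by induction.
\end{proof}

\subsection{Comparison with Coulomb branches}\label{sec:coulomb}

Let $\K=\C$. The Coulomb branch attached to $(\Bj,\mu)$ is a generalized slice in the affine Grassmannian. It has dimension $2v$, where $v=\rho^\vee(|\Bj|-\mu)$ is the number of black strands. Its generic BFN partial resolution $\tM$ is the convolution variety over this slice \cite[\S5]{BFN}. Since the labels are minuscule, $\tM$ is smooth for every $\mu$, dominant or not \cite{MuW,Zho}.

By \cite[Th.~6.21, Lem.~6.34]{Web22} and the discussion there, $\tM$ is symplectic, and there is an equivalence
\begin{equation}\label{eq:tilting}
D^b(\operatorname{Coh}\tM)\cong D^b(\Rr^\Bj_\mu\text{-mod})
\end{equation}
compatible with gradings. The symplectic form has the degree of a dot, which is $2$. Theorem \ref{thD} follows from this equivalence and the lemmas above. It is proven in Section \ref{sec:proofs}.

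\section{The tangle action}\label{sec:tangle}

\subsection{Planar tangles}

Tangles are framed and labeled by minuscule vertices. A downward strand labeled $j$ is identified with an upward strand labeled $j^*$. There are three kinds of {\bf elementary bimodules} over the algebras $\tT$; see \cite[\S\S6.1, 7.3]{Web17} and \cite[\S7]{Web22}.
\begin{itemize}
\item The {\bf crossing} bimodule $\mathfrak B$ is spanned by diagrams in which two adjacent red strands cross once. It has a basis as in (B1), and its transpose is again a crossing bimodule.
\item The {\bf cup} bimodule $\mathfrak K$ is spanned by diagrams in which strands emerge from a vector of $L_0$, the self-dual steady simple module over $\tT^{(j,j^*)}_0$. A black strand can be pulled from below the cup to above it, up to a nonzero scalar. The basis theorem \cite[Lem.~7.17]{Web17} says that
\begin{equation}\label{eq:cupbasis}
\mathfrak K\,e(w'w'')\cong \tT e(w')\circ L_0\circ\tT e(w''),
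\end{equation}
for any cut of the bottom word in the gap between red letters where the cup is inserted.
\item The {\bf cap} bimodule is $\dot{\mathfrak K}\sh{-2\rho^\vee(\varpi_j)}$.
\end{itemize}
The opposite crossing is a rotation of the one above. So every planar tangle $A$ has a sliced diagram built from these three pieces. For such a diagram, let $\tPhi(A)$ be the tensor product of the elementary bimodules. Killing all diagrams with a black strand at the far left gives elementary bimodules over $T$, and their tensor product over the algebras $T$ is $\PL(A)$. We use the following results of \cite[\S\S6--8]{Web17}.
\begin{enumerate}
\item[(W3)] The functors $\PL(A)\otimes_T-$ satisfy the Turaev moves \cite[Th.~8.6]{Web17}. In particular, a zigzag acts by the identity.
\item[(W4)] Over $T$, the elementary functors are strongly equivariant for the action in (W2). The unshifted cap is left adjoint to the cup.
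\end{enumerate}

We will pass from functors to bimodules by the following observation.
\begin{enumerate}
\item[$(\dagger)$] Let $X$ be a complex of bimodules and $Y$ a bimodule. If $X\otimes-\cong Y\otimes-$ as graded functors, then $X\cong Y$.
\end{enumerate}
Indeed, evaluating on the free module shows that $X$ has homology in a single degree, and naturality identifies the right actions. After transposing or composing with crossings, each Turaev move has one side given by a single bimodule. So $\PL(A)$ depends only on the isotopy class of $A$, as an object in the derived category of bimodules.

Write $A\sqcup A'$ for two tangles placed side by side.

\begin{lemma}\label{lem:local}\hfill
\begin{enumerate}
\item There are isomorphisms of complexes of bimodules
\[\tPhi(A\sqcup1_\Bk)\Ind\cong\Ind(\tPhi(A)\boxtimes1),\qquad \Res\tPhi(A\sqcup1_\Bk)\cong(\tPhi(A)\boxtimes1)\Res,\]
and likewise for $1_\Bk\sqcup A$.
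\item The functor $\tPhi(A)$ preserves left steady complexes and right steady complexes. Moreover, $\tPhi(A)\otimes_{\tT}T\cong\PL(A)$.
\end{enumerate}
\end{lemma}

This is proven in Section \ref{sec:proofs}.

\subsection{Cups and caps}

Let $\cupt_\Bj\colon\emptyset\to\Bj\Bj^*$ be the tangle of nested cups, and let $\capt_\Bj\colon\Bj\Bj^*\to\emptyset$ be its reflection. Put $m=2\rho^\vee(|\Bj|)$ and $C^\Bj=\tPhi(\cupt_\Bj)$, so that $\tPhi(\capt_\Bj)=\dot C^\Bj\sh{-m}$. Cups are exact functors, so Lemma \ref{lem:local} shows that $C^\Bj$ is a finite dimensional steady module. The adjunction in (W4) gives
\begin{equation}\label{eq:selfdual}
(\dot C^\Bj)^*\cong C^\Bj.
\end{equation}
Cut this module down the middle, and put
\[C^\Bj_\mu=\Res^{\Bj|\Bj^*}_{\mu,-\mu}C^\Bj,\qquad \Psi^\Bj_\mu=T^{\Bj^*}\otimes_{\tT^{\Bj^*}}C^\Bj_\mu.\]
The module $C^\Bj_\mu$ is left steady over $\tT^\Bj$ and right steady over $\tT^{\Bj^*}$.

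We can contract its $\Bj^*$ side against either of two caps. This gives two complexes of $\tT^\Bj_\mu$-bimodules:
\[D_\mu=\dot C^{\Bj^*}_{-\mu}\otimes_{\tT^{\Bj^*}}C^\Bj_\mu\sh{-m},\qquad U_\mu=\dot C^\Bj_\mu\otimes_{\tT^{\Bj^*}}\Psi^\Bj_\mu\sh{-m}.\]
In both, the left action comes from the cup and the right action from the cap. The first will appear when we close a tangle around the back of the cylinder, and the second when we close it in the plane.

\begin{proposition}\label{prop:key}\hfill
\begin{enumerate}
\item Over any field, $D_\mu\otimes_{\tT^\Bj}T^\Bj_\mu\cong T^\Bj_\mu$.
\item Over $\C$, we have $U_\mu\cong T^\Bj_\mu\sh{2\rho^\vee(\mu)}$.
\end{enumerate}
\end{proposition}

This is proven in Section \ref{sec:proofs}.

\subsection{Annular links}

For a complex $X$ of $A$-bimodules, let $\HH(A,X)=A\otimes_{A\otimes_\K A^{\mathrm{op}}}X$. We use three standard properties.
\begin{enumerate}
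\item[(H1)] We have $\HH(A,X\otimes_BY)\cong\HH(B,Y\otimes_AX)$.
\item[(H2)] Let $E$ be a $B$-$A$-bimodule that is finitely generated and projective on both sides. A morphism $E\otimes_AX\to Y\otimes_BE$ induces a map $\HH(A,X)\to\HH(B,Y)$. These maps make Hochschild homology an additive functor on the horizontal trace \cite{PS,BPW}.
\item[(H3)] If $A$ is split quasi-hereditary, then $\HH(A,A)=K_0(A)\otimes_\Z\K$, in bidegree $(0,0)$ \cite{Kel}.
\end{enumerate}
By (H1), the space $\HH(T^\Bj_\mu,\PL(K'))$ depends only on the annular closure $K$ of $K'$.

We draw $K$ on the cylinder as follows. Create $\Bj\Bj^*$ by nested cups, and apply $K'$ to the strands $\Bj$. Then carry the strands $\Bj^*$ rightward through the seam, and close the resulting list $\Bj^*\Bj$ by nested caps. This also fixes the direction in which we read $K'$.

The cylindrical version of an elementary bimodule $E$ is $\Rr\otimes_{\tT}E$, by \cite[Lem.~6.38, 6.39]{Web22}. By transposition, it is also $E\otimes_{\tT}\Rr$. So the invariant of \cite[Th.~7.10]{Web22} is the homology of
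\begin{equation}\label{eq:Phi}
\dot C^{\Bj^*}\sh{-m}\otimes_{\tT^{\Bj^*\Bj}}\Rot^{\Bj|\Bj^*}\otimes_{\tT^{\Bj\Bj^*}}P,\qquad\text{where } P=\tPhi(K'\sqcup1_{\Bj^*})\otimes_{\tT^{\Bj\Bj^*}}C^\Bj.
\end{equation}
We let $\Phi(K)_\mu$ be the part of winding degree $\mu$. Webster works over $\C$. Over other fields, we take \eqref{eq:Phi} as the definition of $\Phi(K)$, and Theorem \ref{thA} shows that it is an invariant.

Closing up without passing through the seam gives the homology of $K$ in $S^3$. By Lemma \ref{lem:local}(2),
\begin{equation}\label{eq:planar}
\PL(K)\cong\dot C^\Bj\sh{-m}\otimes_{\tT^{\Bj\Bj^*}}P.
\end{equation}

\subsection{Comparison with foams}\label{sec:typeA}

Let $\fg=\mathfrak{sl}_n$ and $\K=\C$. Let $\mathcal U_s$ be the categorified quantum group of $\mathfrak{gl}_s$, with divided powers, modulo the weights outside $\{0,\dots,n\}^s$.

Queffelec and Rose \cite{QR} present $K$ as the closure of a ladder with $s$ uprights. Replacing each crossing by a Rickard complex gives a complex $\xi$ of endomorphisms of some weight $\Bp$ in $\mathcal U_s$. They show that, in the horizontal trace of $\mathcal U_s$, this is homotopy equivalent to a complex $\xi'$ whose terms are sums of shifted identity 1-morphisms. Morphisms between identity 1-morphisms form the vertical trace, which is a quotient of the idempotented current algebra $\dot U(\mathfrak{sl}_s[t])$, with $t$ in degree $2$ \cite{BHLW}. Their invariant is the homology of $\xi'$ evaluated in the representation $\bigwedge(\C^s\otimes\C^n)$, on which $t$ acts by zero.

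Let $T^\Bp_\mu$ be the tensor product algebra for $\bigwedge^{p_1}\C^n\otimes\cdots\otimes\bigwedge^{p_s}\C^n$. Entries equal to $0$ or $n$ can be erased, up to Morita equivalence. Erasing the edges with these labels from the ladder leaves a tangle $K'$ with closure $K$. We use the following results of Mackaay and Webster \cite[\S\S3--5]{MW}.
\begin{enumerate}
\item[(M1)] The algebra $T^\Bp_\mu$ is graded Morita equivalent to the Koszul algebra of a block of parabolic category $\mathcal O$. Its Koszul dual $A^\Bp_\mu$ is the algebra of another such block.
\item[(M2)] Ladder bimodules define an action of $\mathcal U_s$ on $\bigoplus_\Bp D^b(T^\Bp_\mu\text{-mod})$. Koszul duality turns it into an action by exact functors on the module categories of the $A^\Bp_\mu$.
\item[(M3)] Up to shifts, the cup and cap functors are ladder functors, and the crossing functors are Rickard complexes.
\end{enumerate}
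We match crossings with Rickard complexes as in (M3). Koszul duality turns $\sh1$ into the grading shift of $\mathcal U_s$. So the $q$-degree of \cite{QR} is our internal degree, and their homological degree is the difference of our two degrees, up to signs and an overall normalization. This is the change of conventions meant in Theorem \ref{thB}.

\section{Proofs from Sections \ref{sec:alg} and \ref{sec:tangle}}\label{sec:proofs}

All of the main theorems are immediate when $\Bj$ is empty, apart from Theorem \ref{thB}, whose proof covers that case. So in their proofs we may assume that $\Bj\neq\emptyset$.

\begin{proof}[Proof of Thm. \ref{thD}]
{\bf Passing to the cylinder}: Put $\mathring M=\Rr\otimes_{\tT}M$ and $\mathring N=\Rr\otimes_{\tT}N$. By Lemma \ref{lem:steady} and its mirror image, these are perfect complexes. Adjunction gives
\[\RHom_{\Rr}(\mathring M,\mathring N)=\RHom_{\tT}(M,\Rr\otimes_{\tT}N).\]
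Filter $\Rr$ by Lemma \ref{lem:mackey}(2), with $\Bk=\emptyset$. Since $N$ is right steady, only the terms with $w_r=\emptyset$ for all $r>0$ contribute to $\Rr\otimes_{\tT}N$. Such a term is induced along $w_0w_{-1}w_{-2}\cdots$. If some $w_r$ with $r<0$ is nonempty, Lemma \ref{lem:orth} shows that $\RHom_{\tT}(M,-)$ kills it. The one remaining term is $N$. As $M$ is perfect, we can pass to the union of the filtration. Together with the mirror argument, this gives natural isomorphisms
\[\RHom_{\Rr}(\mathring M,\mathring N)\cong\RHom_{\tT}(M,N),\qquad \RHom_{\Rr}(\mathring N,\mathring M)\cong\RHom_{\tT}(N,M).\]
In particular, both spaces are finite dimensional.

{\bf Serre duality}: By \eqref{eq:tilting}, we may regard $\mathring M$ and $\mathring N$ as complexes of coherent sheaves on $\tM$. This variety is smooth of dimension $2v$, and is projective over an affine variety. Its canonical bundle is trivialized by a form of degree $2v$. By Grothendieck duality, $\RHom(\mathring N,\mathring M)\sh{2v}$ is the dual of $\RHom(\mathring M,\mathring N)$ with respect to the dualizing complex of the affine base. On complexes with finite dimensional homology, this duality is linear duality.
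\end{proof}

\begin{proof}[Proof of Lem. \ref{lem:local}]
{\bf Induction and restriction}: It suffices to treat one elementary bimodule $E$. Transposition exchanges the two isomorphisms in (1), and exchanges cups with caps. So we may assume that $E$ is a crossing or a cup. Let $E^+$ be the corresponding bimodule with the strands $\Bk$ added on the right. Stacking diagrams gives maps
\[\tT e_{\mu,\nu}\otimes(E\boxtimes\tT^\Bk)\to E^+e_{\mu,\nu},\qquad (E\boxtimes\tT^\Bk)\otimes e_{\mu,\nu}\tT\to e_{\mu,\nu}E^+.\]
The tensor products here are over the product of the two smaller algebras, and have no higher homology.

The basis of each target is indexed by permutations, together with dots and, for a cup, a basis vector of $L_0$. The idempotent $e_{\mu,\nu}$ divides the strands into two groups. Each permutation factors uniquely into a permutation of each group and a shuffle of the two groups, with lengths adding. The shuffle lies on top for the first map, and on the bottom for the second. So both maps take a basis to a basis.

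For the cup, two points need checking. First, the strands from $L_0$ end between its two red strands, because $L_0$ is steady. So they all belong to the first group. Second, we use \eqref{eq:cupbasis} with the cup at the left end of its gap. Any strand of the second group that passes below the cup can be pulled above it, and the result is still a minimal diagram.

The argument for $1_\Bk\sqcup A$ is the same, with left and right exchanged.

{\bf Steadiness}: A complex is left steady exactly when $\Res^{\emptyset|\Bj}_{-\alpha_i,\mu}$ kills it for all $i$ and $\mu$. So (1), with $\Bk=\emptyset$, shows that $\tPhi(A)$ preserves left steadiness. The same holds on the right.

By Lemma \ref{lem:steady}, it follows that $E\otimes_{\tT}T\cong T\otimes_{\tT}E\otimes_{\tT}T$. Ignoring the shift in the cap, the zeroth homology of this complex is the elementary bimodule over $T$. It remains to see that there is no higher homology. This condition is invariant under transposition, so again we only consider cups and crossings.

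The cup is projective as a right module, by (B1) and \eqref{eq:cupbasis}. For the crossing, (W1) shows that $T$ is filtered by modules $M_1\circ\cdots\circ M_\ell$. Let $e$ be the idempotent defining this induction. Then $\mathfrak Be$ is projective over $\tT^{(j_1)}\otimes_\K\cdots\otimes_\K\tT^{(j_\ell)}$, with summands indexed by shuffles. So $\mathfrak B\otimes_{\tT}(M_1\circ\cdots\circ M_\ell)$ has no higher homology.
\end{proof}

\begin{proof}[Proof of Prop. \ref{prop:key}]
{\bf The zigzag}: Consider the tangle
\[Z=(1_\Bj\sqcup\capt_{\Bj^*})(\cupt_\Bj\sqcup1_\Bj)\colon\ \Bj\to\Bj\Bj^*\Bj\to\Bj.\]
Write $T=T^\Bj_\mu$. By Lemma \ref{lem:local}(2), (W3) and $(\dagger)$, we have $\tPhi(Z)\otimes_{\tT}T\cong T$.

We now compute the same complex in another way. Inducing or restricting along an empty word does nothing. So Lemma \ref{lem:local}(1) shows that the lower half of $Z$ sends $T$ to $C^\Bj\circ T$, and that the upper half sends a complex $N$ to
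\[\dot C^{\Bj^*}\sh{-m}\otimes_{\tT^{\Bj^*\Bj}}\Res^{\Bj|\Bj^*\Bj}_{\mu,0}N.\]
Apply Lemma \ref{lem:mackey}(1) to $\Res^{\Bj|\Bj^*\Bj}\Ind^{\Bj\Bj^*|\Bj}(C^\Bj\boxtimes T)$. The segment $w_{21}$ is an initial segment of a word of $T$, and it contains no red letter. Since $T$ is left steady, only the term with $w_{21}=\emptyset$ survives. In this term, $w_{11}$ has weight $\mu$ and $w_{12}$ has weight $-\mu$. Therefore
\[\Res^{\Bj|\Bj^*\Bj}_{\mu,0}(C^\Bj\circ T)\cong(1\boxtimes\Ind^{\Bj^*|\Bj})(C^\Bj_\mu\boxtimes T).\]
Pairing a right module with an induced module is the same as pairing its restriction with the original module. Thus
\[T\cong\tPhi(Z)\otimes_{\tT}T\cong\dot C^{\Bj^*}_{-\mu}\sh{-m}\otimes_{\tT^{\Bj^*}\otimes_\K\tT^\Bj}(C^\Bj_\mu\boxtimes T)=D_\mu\otimes_{\tT^\Bj}T.\]
This proves (1).

{\bf Invertibility of $\Psi$}: Both $C^\Bj_\mu$ and $C^{\Bj^*}_{-\mu}$ are left steady in their first factors. By Lemma \ref{lem:steady}, we can therefore rewrite (1) as
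\[\dot\Psi^{\Bj^*}_{-\mu}\otimes_{T^{\Bj^*}}\Psi^\Bj_\mu\cong T^\Bj_\mu\sh m.\]
Replace $(\Bj,\mu)$ by $(\Bj^*,-\mu)$ and transpose. This gives
\[\dot\Psi^{\Bj^*}_{-\mu}\otimes_{T^{\Bj}}\Psi^\Bj_\mu\cong T^{\Bj^*}_{-\mu}\sh m.\]
So $\Psi^\Bj_\mu$ is an invertible complex of bimodules. In particular, the action map
\begin{equation}\label{eq:End}
T^\Bj_\mu\to\RHom_{T^{\Bj^*}}(\Psi^\Bj_\mu,\Psi^\Bj_\mu)
\end{equation}
is an isomorphism.

{\bf The planar cap}: The algebra $\tT^{\Bj^*}_{-\mu}$ has $v=m/2+\rho^\vee(\mu)$ black strands. Over it, $C^\Bj_\mu$ is right steady and finite dimensional, and hence perfect. So $\Psi^\Bj_\mu$ is bounded, with finite dimensional homology, and it is left steady. We obtain
\begin{align*}
U_\mu\sh m&\cong\RHom_{\tT^{\Bj^*}}(\Psi^\Bj_\mu,C^\Bj_\mu)^*&&\text{by \eqref{eq:selfdual}}\\
&\cong\RHom_{\tT^{\Bj^*}}(C^\Bj_\mu,\Psi^\Bj_\mu)\sh{2v}&&\text{by Theorem \ref{thD}}\\
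&\cong\RHom_{T^{\Bj^*}}(\Psi^\Bj_\mu,\Psi^\Bj_\mu)\sh{2v}&&\text{by adjunction}\\
&\cong T^\Bj_\mu\sh{2v}&&\text{by \eqref{eq:End}.}
\end{align*}
The algebra $\tT^\Bj$ acts on $C^\Bj_\mu$ and on $\Psi^\Bj_\mu$ by endomorphisms, and each isomorphism is natural for these actions. So $U_\mu$ has homology in a single degree, and that homology is a shift of $T^\Bj_\mu$ as a bimodule. Since $2v-m=2\rho^\vee(\mu)$, this proves (2).
\end{proof}

In the remaining proofs, write $\tT=\tT^\Bj_\mu$ and $T=T^\Bj_\mu$. Put $\tilde B=\tPhi(K')$ and $B=\PL(K')$, so that $\tilde B\otimes_{\tT}T\cong B$.

\begin{proof}[Proof of Thm. \ref{thA}]
{\bf Crossing the seam}: The complex $P$ in \eqref{eq:Phi} is steady, by Lemma \ref{lem:local}(2). Filter $\Rot^{\Bj|\Bj^*}\otimes P$ by Lemma \ref{lem:mackey}(2). If $w_r\neq\emptyset$ for some $r\notin\{0,1\}$, then the bottom word begins or ends with a black letter, and the corresponding term vanishes.

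The remaining terms have $\wt(w_0)=\mu$ and $\wt(w_1)=-\mu$ for some $\mu$. Such a term has winding degree $\mu$, and involves no crossings. So the part of $\Rot^{\Bj|\Bj^*}\otimes P$ in winding degree $\mu$ is
\[\Ind^{\Bj^*|\Bj}\Res^{\Bj|\Bj^*}_{\mu,-\mu}P,\]
where the two factors are swapped before inducing. By Lemma \ref{lem:local}(1),
\begin{equation}\label{eq:ResP}
\Res^{\Bj|\Bj^*}_{\mu,-\mu}P\cong\tilde B\otimes_{\tT}C^\Bj_\mu.
\end{equation}
Substituting into \eqref{eq:Phi}, we find
\[\Phi(K)_\mu\cong\dot C^{\Bj^*}_{-\mu}\sh{-m}\otimes_{\tT^{\Bj^*}\otimes_\K\tT^\Bj}(\tilde B\otimes_{\tT}C^\Bj_\mu)\cong\HH(\tT,\tilde B\otimes_{\tT}D_\mu).\]

{\bf Removing the twist}: The complex $D_\mu$ is left steady for its left action, because $C^\Bj_\mu$ is. So $D_\mu\cong T\otimes_{\tT}D_\mu$, by Lemma \ref{lem:steady}. Using (H1), we obtain
\begin{align*}
\HH(\tT,\tilde B\otimes_{\tT}D_\mu)&\cong\HH\big(\tT,\ B\otimes_T(T\otimes_{\tT}D_\mu)\big)\\
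&\cong\HH\big(T,\ T\otimes_{\tT}(D_\mu\otimes_{\tT}T)\otimes_TB\big).
\end{align*}
By Proposition \ref{prop:key}(1) and Lemma \ref{lem:steady}, we have $T\otimes_{\tT}(D_\mu\otimes_{\tT}T)\cong T$. So the last expression is $\HH(T,B)$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{thC}]
{\bf The action of $\fg$}: Let $E_u$ be the bimodule by which a 1-morphism $u$ acts in (W2). By (W4), it commutes with each elementary bimodule. These isomorphisms are compatible with composition and natural for 2-morphisms. Both of their sides are honest bimodules, since $E_u$ is projective on both sides, so they are bimodule maps. Composing them gives isomorphisms $E_u\otimes_TB\cong B\otimes_TE_u$ with the same compatibilities.

By (H2), each $u$ therefore acts on $\bigoplus_\mu\HH(T^\Bj_\mu,B)$, preserving the bigrading. This operator depends only on the isomorphism class of $u$. It is additive and multiplicative in $u$, and is unchanged by grading shifts. So the split Grothendieck group at $q=1$, which is $\dot U(\fg)$, acts. Now apply Theorem \ref{thA}.

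{\bf The spectral sequence}: Filter $P$ by Lemma \ref{lem:filt}. By \eqref{eq:ResP}, we have $\gr_\mu P\cong\tilde B\otimes_{\tT}\Psi^\Bj_\mu$. So the complex \eqref{eq:planar} has a finite filtration, increasing in $\rho^\vee(\mu)$, whose subquotients are sums of the complexes
\[\dot C^\Bj\sh{-m}\otimes_{\tT^{\Bj\Bj^*}}\Ind(\tilde B\otimes_{\tT}\Psi^\Bj_\mu)\cong\HH(\tT,\tilde B\otimes_{\tT}U_\mu).\]
By Proposition \ref{prop:key}(2), this is $\HH(\tT,B)\sh{2\rho^\vee(\mu)}$. By (H1) and Lemma \ref{lem:steady},
\[\HH(\tT,B)\cong\HH(T,T\otimes_{\tT}B)\cong\HH(T,B).\]
Theorem \ref{thA} identifies this with $\Phi(K)_\mu$. The spectral sequence of the filtration is the one we want.
\end{proof}

\begin{proof}[Proof of Thm. \ref{thB}]
We keep the notation of Section \ref{sec:typeA}, and fix $\mu$. By Theorem \ref{thA}, we need to compute $\HH(T^\Bp_\mu,\PL(K'))$.

{\bf Passing to the Koszul dual}: The functors in (M2) are exact and biadjoint. So they are given by bimodules over the algebras $A=A^\Bp_\mu$ that are projective on both sides. In this way, $\xi$ becomes a complex $X$ of $A$-bimodules.

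The algebra $T^\Bp_\mu$ has finite global dimension. By Koszulity, it is therefore dg Morita equivalent to $A$, regarded as a dg algebra with zero differential. This equivalence identifies the derived categories of bimodules, and preserves tensor products and Hochschild homology. Apply (M3) and $(\dagger)$ to one elementary piece of the ladder at a time, taking inverses for the opposite crossings. We find that $\PL(K')$ corresponds to $X$, up to a shift.

To regard $A$ as an ordinary graded algebra instead, we regrade, and this introduces Koszul signs. In each internal degree, these signs change the Hochschild complex at most by twisting the bimodule by $a\mapsto(-1)^{\deg a}a$. The Ext quiver of a block of parabolic category $\mathcal O$ is bipartite, by parity vanishing. So this automorphism is conjugation by a signed sum of idempotents, and the twist has no effect. Thus, after regrading,
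\[\HH(T^\Bp_\mu,\PL(K'))\cong\HH(A,X).\]

{\bf Vanishing of higher terms}: By (H2), taking the $a$th Hochschild homology of a single bimodule defines an additive functor $h_a$ on the horizontal trace of $\mathcal U_s$. There is a spectral sequence from the homology of the complexes $h_a(\xi)$ to $\HH(A,X)$. Each $h_a(\xi)$ is homotopy equivalent to $h_a(\xi')$. The terms of $\xi'$ are identity 1-morphisms, so (M1) and (H3) give $h_a(\xi')=0$ for $a>0$. Hence $\HH(A,X)$ is the homology of $h_0(\xi')$.

{\bf Identifying $h_0$}: On the vertical trace, $h_0$ is the representation $\bigoplus_\Bp K_0(A^\Bp_\mu)\otimes_\Z\C$ of the current algebra. It is concentrated in internal degree zero. So elements of positive degree act by zero, and it is pulled back from a finite dimensional representation of $\mathfrak{sl}_s$.

The dimension of its $\Bp$-weight space is the number of simple $T^\Bp_\mu$-modules. By (W1), this is the dimension of the $(\Bp,\mu)$-weight space of $\bigwedge(\C^s\otimes\C^n)$. Finite dimensional representations of $\mathfrak{sl}_s$ are determined by their characters. So $h_0$ is isomorphic, on the vertical trace, to the $\mu$-weight part of the evaluation functor of Queffelec and Rose. Applying this isomorphism to $\xi'$ finishes the proof.
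\end{proof}

\appendix
\section{Examples for $\mathfrak{sl}_2$}

\subsection{The two unknots}

For two red strands and one black strand, we have $\tM=T^*\mathbb P^1$. The algebra $\Rr$ is the preprojective algebra of affine type $A_1$. It has two simple modules $S_0$ and $S_1$, which correspond to cups on the front and on the back of the cylinder. There is a linear resolution
\[0\to P_0\to P_1^{\oplus2}\to P_0\to S_0\to0.\]
So the essential and contractible unknots have the homologies
\[\dot S_1\otimes_{\Rr}S_0\sh{-1}=\K^2,\qquad \dot S_0\otimes_{\Rr}S_0\sh{-1}=\K\sh{-1}\oplus\K\sh1.\]
The first is spanned by the two arrows between the vertices, which lie in winding degrees $\pm1$. It is the vector representation, as Theorem \ref{thA} predicts. Shifting its weight spaces as in Theorem \ref{thC} gives the second.

\subsection{The closure of one crossing}

Take $\Bj=(1,1)$, and let $K'$ be a crossing. We write bidegrees as (homological, internal), and omit an overall shift. The weights $\pm2$ each contribute one class in bidegree $(0,0)$. In weight $0$, smoothing the red crossing gives an exact sequence
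\[0\to\PL(K')\to T\to L_0\otimes_\K\dot L_0\to0.\]
Here $\HH(T,T)=\K^2$, and $\HH(T,L_0\otimes_\K\dot L_0)=\K\oplus\K\sh2$. So weight $0$ contributes classes in bidegrees $(0,0)$ and $(1,2)$.

Thus $\Phi(K)$ consists of the adjoint representation in bidegree $(0,0)$ and the trivial representation in bidegree $(1,2)$. In the spectral sequence, the class of weight $2$ is moved to bidegree $(2,2)$, and it cancels the trivial representation. The two remaining classes form the homology of the unknot in $S^3$, up to the shift coming from the framing.

\end{document}
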